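\documentclass[10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\title{An Energy Momentum Study of the Final States\\ for the Tidal $n$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
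We determine the long term behavior of $n$ gravitating bodies when at least one of them dissipates energy through tides. Poincar\'e predicted in 1898 that such a system ends up turning as a single solid. We treat two classes of finite dimensional models, one with rigid companions of arbitrary shape and one with viscoelastic modes. Every motion that avoids collision and escape converges to a synchronous rotation, but for $n\ge3$ these motions have measure zero. Hence, for all masses and however weak the friction, almost every motion of three or more bodies ends in collision or escape. The main tool is the amended potential for the symmetry group enlarged by the spins of the axisymmetric bodies.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is an isolated system of $n$ gravitating bodies of finite size, some of which are deformed by the tides that the others raise on them. Tidal friction lowers the energy and preserves the angular momentum, and the problem is to find where this process leads. In his essay on the stability of the solar system \cite{poincare}, Poincar\'e argued that it leads to a state in which all the bodies turn about one axis like the parts of a solid. Without friction, the density of the unbounded motions of point masses is the open problem of Birkhoff and Herman (Problem 7 of \cite{acs}).

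The classical approach compares the energies of the states with a given angular momentum. For two spheres, Darwin \cite{darwin} and Hut \cite{hut80} found a local minimum when the orbit carries enough of the momentum. Haus and Bambusi \cite{hb} proved a dynamical result for a viscoelastic satellite of a point mass: under a nondegeneracy condition it escapes, falls on the planet or becomes synchronous. For more bodies the known results concern the energy. Scheeres \cite{scheeres} studied its minima for bodies of finite density, and Adams and Bloch \cite{ab} found no stable equilibrium for a star, a planet and a moon. The strongest result is due to Moeckel \cite{moeckel}: a relative equilibrium of $n\ge3$ disjoint rigid bodies never minimizes the energy at fixed total angular momentum. We know of no theorem that describes the fate of the motions for $n\ge3$, even for three spheres.

The absence of minima does not answer that question. Friction acts on only some of the variables, so there might be undamped oscillations. Relative equilibria may be degenerate, and they are not known to be isolated. Moreover, a rigid axisymmetric body keeps its axial spin whatever the friction in the other bodies, so the energy has to be tested on a smaller level set than the one in \cite{moeckel}.

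The last point is where we use the idea of Mu\~noz-Lecanda, Rodr\'iguez-Olmos and Teixid\'o-Rom\'an \cite{mrt}. They add the circle of rotations about the axis of a satellite to the symmetry group, keep the full coupling between orbit and attitude, and apply the Reduced Energy Momentum method \cite{slm} to the larger group. They find that spin can stabilize a relative equilibrium, and that it produces stable ones whose orbital plane misses the center of attraction. We form the amended potential in the same way for $n$ bodies, with no assumption on the direction of the rotation axis. We show that from three bodies on its Hessian always has a negative direction, for all values of the spins.

From this we deduce a complete answer for the models of Section \ref{sec:model}. Poincar\'e's final state is the only alternative to collision and escape, and for $n\ge3$ it is reached with probability zero. No genericity is assumed, and one deformable body is enough. The models are ordinary differential equations in which the tide is linear. We do not treat continuous media, and we prove nothing about the frictionless problem of Birkhoff and Herman.

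\paragraph{Organization of the paper.}
Section \ref{sec:model} introduces the two models and their symmetries. In Section \ref{sec:sync}, Proposition \ref{prop:char} identifies the motions without dissipation and gives an estimate near them. Proposition \ref{prop:negative} produces the negative direction, and Proposition \ref{prop:unstable} turns it into exponential instability. In Section \ref{sec:final}, Proposition \ref{prop:trich} classifies the final states and Theorem \ref{thm:main} is the main result. The Appendix contains the general facts on partially damped systems that we use.

\section{Model of $n$ Bodies with Tidal Friction}\label{sec:model}

\subsection{Configuration Space}

We take the gravitational constant equal to one. There are $n\ge2$ bodies, with masses $m_i>0$ and centers of mass $q_i$ satisfying $\sum m_iq_i=0$. Body $i$ has bounded density and lies in the closed ball of radius $a_i$ about $q_i$. The \emph{gap} and the \emph{diameter} of the system are
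\[
\gamma=\min_{i\ne k}\big(|q_i-q_k|-a_i-a_k\big),\qquad \rho=\max_{i,k}|q_i-q_k| .
\]
Motions are followed as long as $\gamma>0$. Angular velocities $\omega_i$ and inertia tensors $\II_i$ are written in space coordinates.

The deformable bodies are indexed by a set $\cT$ with $1\in\cT$. When undeformed they are spherically symmetric, with $\II_j=C_j\Id$. The other bodies are rigid. We sort them by the identity component of the group of rotations about the center that preserve the exterior potential.
\begin{itemize}
\item If it is $SO(3)$, the body acts as a point mass and we discard its attitude.
\item If it is a circle, the body is \emph{axisymmetric}, with unit axis $e_i$. The quadrupole term of the potential determines the traceless part of $\II_i$, so $\II_i=C_ie_ie_i^T+A_i(\Id-e_ie_i^T)$.
\item If it is trivial, the body is \emph{asymmetric}, with attitude $R_i\in SO(3)$.
\end{itemize}

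Let $s$ be the list of the $q_i$, $e_i$, $R_i$ and, in the second model below, of the deformations $x_j$. It ranges over an analytic submanifold $\cS$ of a Euclidean space on which $SO(3)$ acts linearly. The full configuration space $Q$ also records the attitudes of the deformable spheres and the angles of the axisymmetric bodies about their axes. These variables do not appear in the equations. Forgetting them, but not their velocities, gives the phase space $\cP$.

We write $\widehat\omega f$ for the infinitesimal rotation of a vector, matrix or polynomial $f$ by $\omega\in\R^3$. The time derivative in the frame of the sphere $j\in\cT$ is
\[
D_jf=\dot f-\widehat{\omega_j}f .
\]
Let $\Phi_j(y)$ be the potential of the other, undeformed, bodies at $q_j+y$. Its homogeneous part of degree $\ell$ is a harmonic polynomial $\Phi_{j\ell}$. For polynomials, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are those of $L^2$ of the unit sphere.

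\subsection{Energy and Dissipation}

Let $K_0=\frac12\sum m_i|\dot q_i|^2+\frac12\sum\omega_i\cdot\II_i\omega_i$, and let $V_0$ be the exact Newtonian interaction energy of the undeformed bodies. A model consists of a kinetic energy $K$, a potential $V$ and a Rayleigh function $\cR$. The motion obeys Lagrange's equations on $Q$ for $K-V$, with friction force equal to minus the derivative of $\cR$ with respect to the velocities.

\paragraph{Time lag model.} The rigid bodies are arbitrary, and
\begin{equation}\label{lag}
K=K_0,\qquad V=V_0,\qquad \cR=\frac12\sum_{j\in\cT}\mathsf r_j(D_js,D_js),
\end{equation}
where the $\mathsf r_j$ are any smooth $SO(3)$-invariant Riemannian metrics on $\cS$. We put $h=(D_js)_{j\in\cT}$.

\begin{rem}\label{rem:examples}
The dissipative part of an equilibrium tide with constant time lags has this form, with
\[
\mathsf r_j(D_js,D_js)=\sum_{\ell\ge2}\sigma_{j\ell}\,a_j^{2\ell}\,|D_j\Phi_{j\ell}|^2
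\]
and bounded coefficients $\sigma_{j\ell}>0$. Definiteness is proved in Proposition \ref{prop:field}. When all the bodies are spheres, the pairwise quadrupole friction of Mignard and Hut \cite{mignard,hut81} is also of the form \eqref{lag}. It corresponds to
\[
\mathsf r_j(D_js,D_js)=\sigma_j\sum_{i\ne j}\frac{m_i^2}{|d_i|^{10}}\Big(|d_i|^2|D_jd_i|^2+2(d_i\cdot D_jd_i)^2\Big),\qquad d_i=q_i-q_j .
\]
\end{rem}

\paragraph{Viscoelastic model.} All the bodies are spherical. Fix $L\ge2n-1$ and let $E$ be the space of harmonic polynomials with terms of degrees $2,\dots,L$. Each $j\in\cT$ carries a deformation $x_j\in E$ with rate $w_j=D_jx_j$. With $\Psi_j=\sum_{\ell=2}^L\Phi_{j\ell}$ we set
\begin{equation}\label{visco}
\begin{gathered}
K=K_0+\frac12\sum_j\langle M_jw_j,w_j\rangle,\qquad \cR=\frac12\sum_j\langle\Gamma_jw_j,w_j\rangle,\\
V=V_0+\sum_j\Big(\frac12\langle N_jx_j,x_j\rangle+\langle x_j,\Psi_j\rangle\Big).
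\end{gathered}
\end{equation}
The operators $M_j,N_j,\Gamma_j$ multiply each degree by a positive constant. Thus the tidal modes are damped oscillators, in the spirit of the quadrupole models of \cite{rr}. Here we put $h=(w_j)_{j\in\cT}$.

\medskip
In both models $\cR$ is a positive definite quadratic form in $h$, and the friction is linear in $h$. The energy $H=K+V$ is analytic and bounded below, and
\begin{equation}\label{Hdot}
\dot H=-2\cR .
\end{equation}
An upper bound on $H$ bounds every variable except the $q_i$. When the attitudes and the $x_j$ are held fixed, $V$ is a sum of harmonic functions of the differences $q_i-q_k$.

\subsection{Symmetries and Relative Equilibria}

The system is invariant under rotations of space and under rotations of each axisymmetric body about its axis. Adding the velocity of one of these motions does not change $h$. Hence the friction preserves the corresponding momenta
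\[
J=\sum m_i\,q_i\times\dot q_i+\sum\II_i\omega_i,\qquad \nu_i=C_i\,\omega_i\cdot e_i\quad(i\text{ axisymmetric}).
\]

Let $X$ be the vector field of the model on $\cP$, and let $Y$ be obtained from $X$ by subtracting, at each point, the infinitesimal rotation by $\omega_1$. The integral curves of $Y$ are the motions as seen from sphere $1$, and $Yf=D_1f$ for every equivariant quantity $f$. Since $(J,\nu)$ is a submersion, the sets
\[
\Sigma=\{z\in\cP \mid |J|=|\mu|,\ \nu\text{ fixed}\},\qquad \mu\in\R^3,
\]
are analytic submanifolds. They are invariant under $Y$.

\begin{defn}
A \emph{synchronous equilibrium} with angular velocity $\xi$ is a state whose motion satisfies $s(t)=\exp(t\widehat\xi)s(0)$ and $\omega_j=\xi$ for all $j\in\cT$.
\end{defn}

These are relative equilibria for the enlarged group, since the axisymmetric bodies may spin about their axes. The vector $\xi$ need not be a principal axis of the system, and the centers need not lie in a plane orthogonal to it.

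The locked inertia tensor, without the axial moments of the spinning bodies, is
\begin{gather*}
\II(s)=\sum m_i\big(|q_i|^2\Id-q_iq_i^T\big)+\II_0,\\
\II_0=\sum_{j\in\cT}C_j\Id+\sum_{\rm asym}\II_i+\sum_{\rm axi}A_i(\Id-e_ie_i^T).
\end{gather*}
Note that $\II_0$ is positive definite. Put $\pi=\mu-\sum\nu_ie_i$. Among the states over $s$ with $J=\mu$ and spins $\nu$, the one of least energy is the state $z(s)$ given by $\dot s=\widehat\xi s$ and $\omega_j=\xi$ for $j\in\cT$, where $\xi=\II^{-1}\pi$. Its energy is the \emph{amended potential}
\begin{equation}\label{amended}
V_{\mu,\nu}(s)=H(z(s))=V(s)+\frac12\,\pi\cdot\II(s)^{-1}\pi+\sum_{\rm axi}\frac{\nu_i^2}{2C_i}.
\end{equation}

\section{Synchronous Equilibria}\label{sec:sync}

\subsection{Tidal Fields}

We first show that the tide raised on one sphere detects every relative displacement of the other bodies. For a single satellite this mechanism appears in \cite{hb}.

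\begin{prop}\label{prop:field}
Let $j\in\cT$ and let $\delta s$ be a tangent vector to $\cS$.
\begin{enumerate}
\item In the time lag model, if $\delta\Phi_{j\ell}=0$ for all $\ell\ge2$, then $\delta s=0$.
\item If all the bodies are spherical and $\delta\Phi_{j\ell}=0$ for $2\le\ell\le2n-1$, then $\delta q_i=0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put the origin at $q_j$ and write $d_i=q_i-q_j$. As the center of mass is fixed, $\delta q=0$ follows from $\delta d_i=0$ for all $i\neq j$.

1. We have $\delta\Phi_j=\sum_{i\ne j}\varphi_i$, where $\varphi_i$ is the variation of the potential of body $i$. It is harmonic outside the ball of that body and tends to zero at infinity. By hypothesis the sum is affine near the origin. The complement of the balls with $i\ne j$ is connected, so the sum is affine on all of it, and hence zero. Then $\varphi_i=-\sum_{k\ne i,j}\varphi_k$ extends harmonically across ball $i$, and $\varphi_i=0$ by Liouville's theorem. The dipole term of $\varphi_i$ gives $\delta d_i=0$. The remaining rotation of body $i$ preserves its potential, so it changes neither $e_i$ nor $R_i$.

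2. Let $v\in\C^3$ satisfy $v\cdot v=0$, where the product is bilinear. Put $d_i^*=d_i/|d_i|^2$, $\zeta_i=v\cdot d_i^*$ and $b_i=m_i/|d_i|$. Expanding $b_i(1-2\lambda\zeta_i)^{-1/2}$ in powers of $\lambda$ shows that $\Phi_{j\ell}(v)$ is a nonzero constant times $\sum_ib_i\zeta_i^\ell$. Therefore
\[
\sum_{i\ne j}\big(\delta b_i\,p(\zeta_i)+b_i\,p'(\zeta_i)\,\delta\zeta_i\big)=0
\]
for every polynomial $p$ of degree at most $2n-1$ that is divisible by $\zeta^2$. A nonzero real vector is orthogonal to only two null lines. Hence, outside finitely many null lines, the $n-1$ numbers $\zeta_i$ are distinct and nonzero. The choice $p=\zeta^2(\zeta-\zeta_i)\prod_{k\ne i,j}(\zeta-\zeta_k)^2$ then gives $v\cdot\delta d_i^*=0$. This holds on infinitely many null lines, so $\delta d_i^*=0$ and $\delta d_i=0$.
\end{proof}

Let $\cI_k$ be the set of functions on $\cP$, scalar or vector valued, that are locally linear combinations with smooth coefficients of the components of $h,Yh,\dots,Y^kh$. Then $Y\cI_k\subset\cI_{k+1}$. Put $\eta_j=\omega_j-\omega_1$. For an equivariant $f\in\cI_k$ we also have $D_jf=Yf-\widehat{\eta_j}f\in\cI_{k+1}$.

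\begin{prop}\label{prop:ideal}
In both models, those among the quantities $\dot\omega_j$, $D_jq_i$, $w_j$ (with $j\in\cT$) and $D_1e_i$, $D_1R_i$ that are defined belong to $\cI_2$.
\end{prop}

\begin{proof}
In the time lag model, $D_jq_i$, $D_1e_i$ and $D_1R_i$ are components of $h$. Gravity exerts no torque on a sphere, so $C_j\dot\omega_j=-\partial\cR/\partial\omega_j\in\cI_0$.

In the viscoelastic model we use the deformations in the frames of the spheres as coordinates. The equations for the modes and the spins are
\begin{equation}\label{modes}
M_jD_jw_j+\Gamma_jw_j+N_jx_j+\Psi_j=0,\qquad C_j\,\dot\omega_j\cdot\theta=-\langle\widehat\theta x_j,\Psi_j\rangle\quad(\theta\in\R^3).
\end{equation}
By invariance $\langle\widehat\theta x_j,N_jx_j\rangle=0$. Substituting the first equation in the second therefore gives $\dot\omega_j\in\cI_1$. Applying $D_j$ to the first equation gives $D_j\Psi_j\in\cI_2$. Now $D_j\Psi_j=d\Psi_j(D_jq)$, and $d\Psi_j$ has a smooth left inverse by Proposition \ref{prop:field}. Hence $D_jq\in\cI_2$.
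\end{proof}

\subsection{Synchronous Equilibria. Characterization}

\begin{prop}\label{prop:char}
A motion has $h=0$ on an interval of time if and only if it is a synchronous equilibrium. Such a state $z_*$ is a zero of $Y$ and has $\xi\ne0$. If $\Sigma$ is the level set containing it, then near $z_*$ in $\Sigma$
\begin{equation}\label{estimate}
|Y|+\big|d(H|_\Sigma)\big|\le C\,\cN,\qquad \cN=\sum_{k=0}^4|Y^kh| .
\end{equation}
\end{prop}

\begin{proof}
We work first on the open set $\mathcal O$ where $\omega_1\times q_i\ne0$ for some $i$. By Proposition \ref{prop:ideal},
\[
\eta_j\times q_i=D_1q_i-D_jq_i\in\cI_2 .
\]
Apply $Y$, and use $Yq_i\in\cI_2$ and $Y\eta_j=\dot\omega_j-\dot\omega_1-\omega_1\times\eta_j$. This gives $(\omega_1\times\eta_j)\times q_i\in\cI_3$. When $\omega_1\times q_i\ne0$, the linear map
\[
\eta\mapsto\big(\eta\times q_i,\ (\omega_1\times\eta)\times q_i\big)
\]
is injective. Hence $\eta_j\in\cI_3$ on $\mathcal O$.

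Since $D_1x_j=w_j+\widehat{\eta_j}x_j$, it follows that $u=D_1s$ belongs to $\cI_3$. A state is determined by $s$, $u$, $\nu$ and the $\omega_j$ with $j\in\cT$, and
\[
Ys=u,\qquad Yu\in\cI_4,\qquad Y\nu=0,\qquad Y\omega_j=\dot\omega_j-\omega_1\times\eta_j\in\cI_3 .
\]
Thus $|Y|+\sum|\eta_j|\le C\cN$ locally in $\mathcal O$.

Clearly $h=0$ along a synchronous equilibrium. Conversely, suppose that $h=0$ on an interval. There the friction and all the $Y^kh$ vanish. By Proposition \ref{prop:ideal}, $\omega_1$ is a constant $\xi$ and $\dot q_i=\xi\times q_i$. The equations for the centers give
\begin{equation}\label{virial}
\sum m_i|\xi\times q_i|^2=\sum q_i\cdot\frac{\partial V}{\partial q_i}.
\end{equation}
The contribution of $V_0$ to the right side is
\[
\sum_{i<k}\iint\frac{(y-y')\cdot(q_i-q_k)}{|y-y'|^3}\,dm_i(y)\,dm_k(y').
\]
It is positive because the balls are disjoint. In the viscoelastic model $\Phi_{j\ell}$ is homogeneous of degree $-\ell-1$ in $q$, and \eqref{modes} gives $\Psi_j=-N_jx_j$. The additional contribution is then $\sum_{j,\ell}(\ell+1)\langle N_jx_{j\ell},x_{j\ell}\rangle\ge0$, where $x_{j\ell}$ is the part of $x_j$ of degree $\ell$. So \eqref{virial} is positive and the motion lies in $\mathcal O$. Therefore $\xi\neq0$, $Y=0$ and $\eta_j=0$, and the motion is a synchronous equilibrium.

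It remains to estimate the differential of $H$. At a point $z$ near $z_*$, freeze the constants $\xi=\omega_1$ and $\lambda_i=(\omega_i-\omega_1)\cdot e_i$. Consider on $T^*Q$ the energy momentum function
\[
F=H-\xi\cdot J-\sum\lambda_i\nu_i .
\]
Its Hamiltonian vector field at a point above $z$ projects to $Y(z)$ minus the friction. Its other components are the rates of the forgotten variables. These are $\eta_j$ for the sphere $j$, and zero for the rotation of an axisymmetric body about its axis. All these terms are $O(\cN)$, so $|dF(z)|\le C\cN$.

On vectors tangent to $\Sigma$ we have $d\nu_i=0$. If $\mu=0$ we also have $dJ=0$. If $\mu\ne0$ we have $J\cdot dJ=0$, and $|\xi\times J|=|YJ|\le C\cN$ shows that $\xi\cdot dJ=O(\cN)$. This proves \eqref{estimate}.
\end{proof}

In particular $z_*$ is a critical point of $H|_\Sigma$. With $\mu=J(z_*)$ it has the form $z(s_*)$, and $s_*$ is a critical point of $V_{\mu,\nu}$.

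\subsection{Synchronous Equilibria. Stability}

\begin{prop}\label{prop:negative}
If $n\ge3$, the Hessian of $V_{\mu,\nu}$ at a synchronous equilibrium takes a negative value.
\end{prop}

\begin{proof}
We translate the bodies by vectors $\delta q_i$ with $\sum m_i\delta q_i=0$, keeping the $R_i$, $e_i$ and $x_j$ fixed. Then $\pi$ and $\II_0$ are constant, and the second variation of \eqref{amended} is
\begin{equation}\label{second}
\cQ(\delta q)=\delta^2V-\sum m_i|\xi\times\delta q_i|^2+(\delta\II\,\xi)\cdot\II^{-1}(\delta\II\,\xi).
\end{equation}
Extend $\cQ$ to complex variations as a Hermitian form, so that $\cQ(\delta q)=\cQ(\operatorname{Re}\delta q)+\cQ(\operatorname{Im}\delta q)$. It suffices to find complex variations on which the sum of its values is negative.

Choose an oriented orthonormal basis with $\xi=|\xi|f_3$ and put $v=f_1+\mathrm{i}f_2$. Since $n\ge3$, there is a nonzero $c\in\C^n$ such that
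\begin{equation}\label{choice}
\sum m_ic_i=0,\qquad \sum m_ic_i\,(q_i\cdot v)=0 .
\end{equation}
Write $\|c\|^2=\sum m_i|c_i|^2$ and $a=\sum m_ic_iq_i$. As $a\cdot v=0$, we have $a=\alpha v+\beta f_3$ with $\alpha,\beta\in\C$. We add the values of \eqref{second} on the two variations $\delta q_i=c_ib$, for $b=v$ and $b=f_3$.

\emph{First term.} Let $T$ be the Hessian of the interaction of the bodies $i$ and $k$. It is real, symmetric and traceless. This pair contributes
\[
|c_i-c_k|^2\big(\bar v\cdot Tv+f_3\cdot Tf_3\big)=|c_i-c_k|^2\operatorname{tr}T=0 .
\]

\emph{Second term.} The two variations contribute $-2|\xi|^2\|c\|^2$ and $0$.

\emph{Third term.} We have
\[
\delta\II\,\xi=2(a\cdot b)\xi-(a\cdot\xi)b-(b\cdot\xi)a .
\]
This equals $-|\xi|\beta v$ for $b=v$, and $-|\xi|\alpha v$ for $b=f_3$.

With $g=\bar v\cdot\II^{-1}v>0$, the sum of the two values of $\cQ$ is therefore
\begin{equation}\label{sum}
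|\xi|^2\Big((|\alpha|^2+|\beta|^2)\,g-2\|c\|^2\Big).
\end{equation}
To bound it, let $\theta=\II^{-1}\bar v$, so that $\theta\cdot v=\bar\theta\cdot\II\theta=g$. From $f_3\times v=-\mathrm{i}v$ we get
\[
(\theta\times a)\cdot v=-\mathrm{i}\beta g,\qquad (\theta\times a)\cdot f_3=\mathrm{i}\alpha g .
\]
Every $y\in\C^3$ satisfies $|y\cdot v|^2+|y\cdot f_3|^2\le2|y|^2$. This and the Cauchy--Schwarz inequality give
\[
(|\alpha|^2+|\beta|^2)\,g^2\le2|\theta\times a|^2\le2\|c\|^2\sum m_i|\theta\times q_i|^2=2\|c\|^2\big(g-\bar\theta\cdot\II_0\theta\big)<2\|c\|^2g .
\]
Hence \eqref{sum} is negative.
\end{proof}

\begin{rem}
Combining translations of the bodies with the harmonicity of the potential is the idea of Earnshaw's theorem, and it is also behind \cite{moeckel}. The proof above allows arbitrary conserved spins and an arbitrary direction of $\xi$. It does not involve the friction. So the stabilization by spin found in \cite{mrt} for two bodies has no counterpart, at the level of the energy, for three or more. The number of bodies enters only in \eqref{choice}.
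\end{rem}

\begin{prop}\label{prop:unstable}
If $n\ge3$, the linearization of $Y$ at every synchronous equilibrium has an eigenvalue with positive real part.
\end{prop}

\begin{proof}
The map $s\mapsto z(s)$ takes values in $\Sigma$, passes through the critical point $z_*$ and pulls $H$ back to $V_{\mu,\nu}$. By Proposition \ref{prop:negative}, the Hessian of $H|_\Sigma$ at $z_*$ takes a negative value. By \eqref{Hdot} and \eqref{estimate}, Proposition \ref{app:linear} applies to $Y|_\Sigma$.
\end{proof}

For every $n$ we also obtain a converse of the energy momentum test that includes the degenerate cases.

\begin{prop}\label{prop:criterion}
A synchronous equilibrium $z(s_*)$ is Lyapunov stable for $Y|_\Sigma$ if and only if $s_*$ is a local minimum of $V_{\mu,\nu}$, strict or not.
\end{prop}

\begin{proof}
A point of $\Sigma$ near $z_*=z(s_*)$ can be brought to $J=\mu$ by a small rotation, and then $H\ge V_{\mu,\nu}(s)$. Together with \eqref{amended}, this shows that $s_*$ is a local minimum of $V_{\mu,\nu}$ exactly when $z_*$ is one of $H|_\Sigma$. In that case Proposition \ref{app:length} gives stability.

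Otherwise there are points of $\Sigma$ arbitrarily close to $z_*$ with $H<H(z_*)$. Suppose that the orbit of one of them stays in a small compact neighborhood of $z_*$. It then has a limit point along whose orbit $H$ is constant, so that $\cN=0$ there. By \eqref{estimate} and \eqref{loj}, this limit point has energy $H(z_*)$. That is impossible, because $H$ does not increase.
\end{proof}

\section{Final States}\label{sec:final}

\subsection{Arbitrary Motions}

\begin{prop}\label{prop:trich}
Let $n\ge2$. In either model, a motion with $\inf_{t\ge0}\gamma(t)>0$ is defined for all $t\ge0$. Either $\rho(t)\to\infty$, or the motion, seen from sphere $1$, converges to a synchronous equilibrium.
\end{prop}

\begin{proof}
Since $H$ does not increase, all the variables except the $q_i$ are bounded. On a bounded interval of time the motion thus stays in a compact subset of $\cP$, so it is defined for all $t\ge0$.

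If $\rho$ does not tend to infinity, the corresponding orbit of $Y$ has a limit point $z_*\in\Sigma$, and $H$ decreases to $H(z_*)$. The energy is constant along the orbit of $z_*$, so $h=0$ there. By Proposition \ref{prop:char}, $z_*$ is a synchronous equilibrium and \eqref{estimate} holds near it. The original orbit enters every neighborhood of $z_*$ and satisfies $H\ge H(z_*)$. By Proposition \ref{app:length} it converges to $z_*$.
\end{proof}

\begin{rem}
In particular, away from collisions there are no oscillatory motions, that is, motions with $\liminf\rho<\limsup\rho=\infty$.
\end{rem}

\subsection{Three or More Bodies}

\begin{thm}\label{thm:main}
Let $n\ge3$, and consider the time lag model \eqref{lag} or the viscoelastic model \eqref{visco}, with any admissible masses, shapes and coefficients. There is a countable union $\mathcal E\subset\cP$ of $C^1$ submanifolds of positive codimension such that every motion starting outside $\mathcal E$ satisfies
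\[
\inf_{t\ge0}\gamma(t)=0\qquad\text{or}\qquad\lim_{t\to\infty}\rho(t)=\infty .
\]
In particular, the initial conditions that lead neither to collision nor to escape form a meager set of measure zero.
\end{thm}

\begin{proof}
If a motion satisfies neither condition, the orbit of $Y$ with the same initial point converges to a synchronous equilibrium, by Proposition \ref{prop:trich}. By Proposition \ref{prop:unstable}, each of these zeros of $Y$ has an eigenvalue with positive real part. Proposition \ref{app:null} then provides $\mathcal E$.
\end{proof}

\begin{rem}
The hypothesis $n\ge3$ is necessary. For two spheres in the time lag model, the amended potential has a local minimum, strict modulo rotations, when the orbital angular momentum exceeds three times the spin angular momentum \cite{hut80}. By \eqref{Hdot}, an open set of motions stays near this family of equilibria, and by Proposition \ref{prop:trich} all of them become synchronous.
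\end{rem}

\begin{rem}
Collision here means that two of the enclosing balls touch or come arbitrarily close. The theorem does not say which of the two outcomes occurs, or how long it takes. In the viscoelastic model the bound $L\ge2n-1$ is needed for our proof of Proposition \ref{prop:field}. We have not proved the theorem for that model with $L=2$.
\end{rem}

\appendix
\section{Partially Damped Systems}

Let $\Sigma$ be an analytic manifold, $H$ an analytic function on it, $Y$ a smooth vector field and $h$ a smooth vector valued function. Assume that
\[
YH=-\mathsf r(h,h),
\]
where $\mathsf r$ is a smooth family of positive definite forms. Let $z_*$ be a zero of $Y$, so that $h(z_*)=0$. We use coordinates centered at $z_*$ and assume that, near $z_*$ and for some integer $p$,
\begin{equation}\label{hyp}
|Y|+|dH|\le C\cN,\qquad \cN=\sum_{k=0}^p|Y^kh| .
\end{equation}

\paragraph{Convergence.} The gradient inequality of {\L}ojasiewicz \cite{loj} states that, for some $0<\vartheta<1$,
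\begin{equation}\label{loj}
|H-H(z_*)|^\vartheta\le C|dH|
\end{equation}
near $z_*$. The next proof adapts his length argument, which was used for fully damped second order systems in \cite{hj}.

\begin{prop}\label{app:length}
For every small neighborhood $U$ of $z_*$ there is a neighborhood $U'$ with the following property. If an orbit starts in $U'$ and satisfies $H\ge H(z_*)$ for as long as it is in $U$, then it never leaves $U$.
\end{prop}

\begin{proof}
Let $B$ be a ball about $z_*$ with closure in $U$. For $\tau$ small, an orbit with $z(0)\in B$ stays in $U$ during $[0,\tau]$. The function $\phi(t)=h(z(t))$ has derivatives $\phi^{(k)}=Y^kh$, and $|\phi^{(p+1)}|\le C|Y|\le C\cN$. By Gronwall's inequality $\cN(t)\le C\cN(0)$ on $[0,\tau]$. So this piece of the orbit has length at most $C\cN(0)$.

By the equivalence of norms on polynomials, the Taylor polynomial of $\phi$ of degree $p$ has norm at least $c\,\tau^{p+1/2}\cN(0)$ in $L^2(0,\tau)$. The remainder has norm at most $C\tau^{p+3/2}\cN(0)$. Fix $\tau$ so small that the first bound dominates. With $\epsilon(t)=H(z(t))-H(z_*)\ge0$ we obtain
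\[
\epsilon(0)-\epsilon(\tau)\ge c\,\cN(0)^2 .
\]
If $\epsilon(0)=0$, then $\cN(0)=0$ and the orbit is stationary. Otherwise concavity, \eqref{loj} and \eqref{hyp} give
\[
\epsilon(0)^{1-\vartheta}-\epsilon(\tau)^{1-\vartheta}\ge(1-\vartheta)\,\frac{\epsilon(0)-\epsilon(\tau)}{\epsilon(0)^{\vartheta}}\ge c\,\cN(0).
\]
Add these inequalities over consecutive intervals. As long as the points $z(k\tau)$ remain in $B$, the total length is at most $C\epsilon(0)^{1-\vartheta}$. Choose $U'$ so that $|z(0)|+C|\epsilon(0)|^{1-\vartheta}$ is less than the radius of $B$. By induction the points $z(k\tau)$ remain in $B$ for all $k$.
\end{proof}

\paragraph{Dissipation induced instability.} The following statement is in the line of the Kelvin--Tait--Chetaev theorem and of \cite{bkmr}. It allows a degenerate Hessian.

\begin{prop}\label{app:linear}
If $S=d^2H(z_*)$ takes a negative value, then $A=DY(z_*)$ has an eigenvalue with positive real part.
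\end{prop}

\begin{proof}
Put $\Lambda=dh(z_*)$. Since $Y(z_*)=0$, the differential of $Y^kh$ at $z_*$ is $\Lambda A^k$. Expanding the hypotheses at $z_*$ gives, for real or complex $x$,
\begin{equation}\label{lin}
\operatorname{Re}S(Ax,\bar x)=-\mathsf r(\Lambda x,\overline{\Lambda x}),\qquad |Ax|+|Sx|\le C\sum_{k=0}^p|\Lambda A^kx| .
\end{equation}
Suppose that $Ax=\mathrm{i}\sigma x$ with $\sigma$ real. The first relation gives $\Lambda x=0$. Then $\Lambda A^kx=0$ for all $k$, and the second gives $Ax=0$ and $Sx=0$. So zero is the only possible eigenvalue on the imaginary axis, and $\ker A\subset\ker S\cap\ker\Lambda$.

Suppose next that $Ax\in\ker A$. Then $S(Ax,\bar x)=0$, so $\Lambda x=0$. Also $\Lambda A^kx=0$ for $k\ge1$, and \eqref{lin} gives $Ax=0$. So the eigenvalue zero is semisimple.

If no eigenvalue had positive real part, every solution $e^{tA}x$ would therefore converge to a vector of $\ker A\subset\ker S$. By \eqref{lin}, the quadratic form $S$ does not increase along solutions. We would get $S(x,x)\ge0$ for all real $x$, contrary to the hypothesis.
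\end{proof}

\paragraph{Basins of unstable equilibria.} We use the center-stable manifold theorem in the following form (Theorem III.7 of \cite{shub}). Suppose that the derivative of a $C^1$ local diffeomorphism at a fixed point has an eigenvalue of modulus greater than one. Then the fixed point has an open neighborhood $B$ such that all the points whose forward orbit stays in $B$ lie on a $C^1$ disk of positive codimension. The covering argument below is standard, see \cite{pp}.

\begin{prop}\label{app:null}
Let $Z$ be a set of zeros of a smooth vector field, each having an eigenvalue with positive real part. The points whose orbit converges to a point of $Z$ lie in a countable union of $C^1$ submanifolds of positive codimension.
\end{prop}

\begin{proof}
Apply the theorem to the time one map at each point of $Z$. Countably many of the neighborhoods $B$ cover $Z$. An orbit that converges to a point of $Z$ eventually stays in one of them, so at some integer time it lies on the corresponding disk. The preimages of these disks under the integer time maps, which are local diffeomorphisms, form the required family.
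\end{proof}

\end{document}
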